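\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{cnj}{Conjecture}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Exact monomial relations among special values of Barnes' multiple gamma function}
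\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida's class invariants of a totally real field $F$ consist of values of Barnes' multiple gamma function and correction terms.
Kashio proved that certain products of them are rational powers of units of $F$.
We show that, after smoothing by one prime ideal, no correction term is needed and no root has to be taken: the products of gamma values are units of $F$.
This holds for every number field with at least two infinite places, at every non-positive integer, and with the same unit at infinite and finite places.
The result is expressed by a canonical idele class, and we also prove a converse.
The one place which the theorem leaves out carries the conjectural Stark unit, whose algebraicity we do not prove.
\end{abstract}

\section{Introduction.}

We begin with the abelian Stark conjecture of rank one, in the form smoothed by an auxiliary prime.
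Let $F$ be a number field of degree $n$ with ring of integers $\cO$, let $\fm$ be a non-zero integral ideal, and let $\ff$ be the product of $\fm$ and all real places.
We write $C_\ff$ for the ray class group, $S_\infty$ for the set of infinite places, and $S$ for the union of $S_\infty$ and the set of primes dividing $\fm$.
We fix an integer $k\geq 1$ and a prime ideal $\fl$. Our standing assumptions are
\begin{equation} \label{standing}
|S_\infty|\geq 2,\qquad \ell:=N\fl \text{ is a prime number},\qquad \ell\geq nk+2,\qquad (\ell,\fm)=1.
\end{equation}
For $c\in C_\ff$, let $\zeta(s,c)$ be the sum of $N\fa^{-s}$ over the integral ideals $\fa\in c$. For a function $\phi$ on $C_\ff$, put
\begin{equation*}
\zeta_\fl(s,c):=\zeta(s,c)-\ell^{1-s}\zeta(s,\fl^{-1}c),\qquad \zeta_\fl(s,\phi):=\sum_{c\in C_\ff}\phi(c)\zeta_\fl(s,c).
\end{equation*}
If $K/F$ is abelian with conductor dividing $\ff$ and $\gamma\in\mathrm{Gal}(K/F)$, then $\phi_\gamma$ denotes the characteristic function of the set of classes with Artin symbol $\gamma$.

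\begin{cnj}[Stark; see {\cite[Chapter IV]{Ta}, \cite[\S 2]{Da}}] \label{stark}
Assume that $|S|\geq 3$ and that $w\in S$ splits completely in $K$. Fix an $F$-embedding $K\subset F_w$.
Then some $u\in K^\times$ with $u\equiv 1\bmod \fl$, of absolute value $1$ at all places not above $w$, satisfies
\begin{equation*}
\log|\gamma(u)|_w=-\zeta_\fl'(0,\phi_\gamma)\qquad(\gamma\in\mathrm{Gal}(K/F)).
\end{equation*}
\end{cnj}

Suppose for the moment that $F$ is totally real, with embeddings $\iota_1,\dots,\iota_n$.
Starting from Shintani's formula, Yoshida \cite[Chapter III]{Yo} wrote $\zeta'(0,c)$ as a sum of invariants $X(c,\iota_i)$.
Each of them is a sum of logarithms of Barnes' multiple gamma values, plus correction terms.
Let $c_j\in C_\ff$ be the complex conjugation at $\iota_j$.
Kashio \cite[Theorem 2]{Ka1}, extending Yoshida's result for $n=2$, proved that
\begin{equation} \label{kashio}
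\exp(X(c,\iota_i))\exp(X(c_jc,\iota_i))=\iota_i(\epsilon)^{1/m}\qquad(i\neq j)
\end{equation}
for some totally positive unit $\epsilon$ and some $m\geq 1$.
He later proved a $p$-adic analogue, up to roots of unity \cite[Theorem 4]{Ka2}.
The integer $m$ is not specified, and in fact it is unbounded even for fixed $F$ and $\ff$ (Remark \ref{unbounded}).

In this paper we replace (\ref{kashio}) by an exact statement over an arbitrary $F$ as in (\ref{standing}).
With a function $\phi\colon C_\ff\to\Z$, an ideal $\fb$ and a Shintani domain $D$ we associate numbers
\begin{equation*}
\Gamma_v(D,f_{\phi,\fb})\in F_v^\times\qquad(v\in S).
\end{equation*}
For infinite $v$ this number is a finite product of integral powers of Barnes' multiple gamma values.
Together these numbers define an idele class $\cX(\phi)$, independent of the choices, whose norm is $\exp(\zeta_\fl'(1-k,\phi))$ (Theorem \ref{canon}).
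Now let $w$ be a complex place, or a real place at which $\phi$ has parity $(-1)^{k-1}$.
Our main result (Theorem \ref{main}) gives a single unit $\epsilon\in\cO^\times$ with
\begin{equation} \label{intro}
\Gamma_v(D,f_{\phi,\fb})=\epsilon\qquad\text{for all }v\in S-\{w\}.
\end{equation}
In particular $\cX(\phi)$ comes from $F_w^\times$. This implies (\ref{kashio}) and goes beyond it in the following ways.
\begin{itemize}
\item The exponent is $m=1$, and there is no ambiguity by roots of unity at any place. This holds for every Shintani domain whose generators are prime to $\fl$.
\item The point $s=0$ is replaced by any $s=1-k$.
\item The field need not be totally real. If it has two complex places, then all the products $\Gamma_v(D,f_{\phi,\fb})$ are units of $F$ (Corollary \ref{complex}).
\item There is a converse (Theorem \ref{converse}). For $|S|\geq 3$, every relation $\cX(\phi)\in F_w^\times$ which is stable under translation of $\phi$ and change of $\fl$ follows, up to a power, from Theorem \ref{main}.
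\end{itemize}
One would most like to know that $\Gamma_w(D,f_{\phi,\fb})$ is also algebraic when $k=1$.
For real $w$ this is the algebraicity part of Conjecture \ref{stark}.
Radchenko and Wheeler \cite{RW} have recently proved it for real quadratic fields.
We have not been able to prove it in general.

Let us record the other work which is closest to ours.
Yamamoto \cite{Ya} proved exact sign relations over totally real fields for those combinations of gamma values which are multiple sine values.
Smoothing is due to Cassou-Nogu\`es \cite{CN}, and the finite components $\Gamma_\fp$ are multiplicative integrals of the kind used by Dasgupta \cite{Da}.
For totally real $F$, Dasgupta--Spie{\ss} \cite{DS} and Hirose \cite{Hi} lifted Stickelberger elements to the level of ideles and proved vanishing theorems for the lifts, also of higher order.
Their lifts record only signs at the infinite places; $\cX(\phi)$ is a first order lift which keeps the full archimedean components.
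The idea of writing a Shintani domain as a sum of differences $\epsilon Y-Y$, after dropping one positivity condition, comes from \cite{Yo} and \cite[Lemma 3]{Ka1}.
Signed domains were related to topological degree in \cite{DF,EF} and to cocycles in \cite{CDG}.

The paper is arranged as follows.
In \S\ref{def} we define $\Gamma_v$ and $\cX(\phi)$.
In \S\ref{rel} we prove the main theorem and its converse, assuming two lemmas on cones.
These lemmas are proved in \S\ref{cones} by a topological argument, which treats real and complex places alike.
In \S\ref{yoshida} we deduce (\ref{kashio}) and return to Stark units.

\section{The idele class \mbox{\boldmath $\cX(\phi)$}.} \label{def}

For $v\in S_\infty$ we identify $F_v$ with $\R$ or $\CC$. We write elements of $F_\R:=F\otimes\R=\prod_{v\in S_\infty}F_v$ as $x=(x_v)$, and $\R_+$ denotes the positive reals.
Let $z,a_1,\dots,a_r\in\CC$ lie in an open half-plane bounded by a line through $0$, and fix a branch of $\log$ there.
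As in \cite{Ka1}, Barnes' multiple gamma function is normalized by
\begin{equation*}
\Gamma(z,(a_1,\dots,a_r)):=\exp\Bigl(\frac{d}{ds}\sum_{m_1,\dots,m_r\geq 0}(z+m_1a_1+\dots+m_ra_r)^{-s}\Big|_{s=0}\Bigr).
\end{equation*}

The generators of our cones are taken from
\begin{equation*}
P:=\{x/M\mid x\in\cO-\fl,\ M\in\Z-\ell\Z\}.
\end{equation*}
This set is stable under multiplication by elements of $F^\times$ prime to $\ell$.
If a real subspace $U\subset F_\R$ is spanned by $a_1,\dots,a_d\in P$, then $P\cap U$ contains $a_1+\ell\sum_i\Z_{(\ell)}a_i$ and so is dense in $U$.

\begin{dfn}
Let $\emptyset\neq\Sigma\subset S_\infty$.
\begin{enumerate}
\item A \emph{$\Sigma$-chamber} is a set $\{x\in F_\R\mid \mathrm{Re}(b_vx_v)>0\text{ for all }v\in\Sigma\}$ with $b_v\in F_v^\times$.
The union of all $\Sigma$-chambers is $\Omega_\Sigma:=\{x\mid x_v\neq 0\text{ for all }v\in\Sigma\}$.
\item A \emph{$\Sigma$-cone} is a set $C(\tau):=\sum_{a\in\tau}\R_+a$, where $\tau$ is a non-empty linearly independent subset of $P$ contained in a $\Sigma$-chamber.
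\item The group $\cK_\Sigma$ is generated by symbols $[C]$, one for each $\Sigma$-cone.
We impose the relation $\sum_in_i[C(\tau_i)]=0$ whenever all the $\tau_i$ lie in one $\Sigma$-chamber and the function $\sum_in_i\one_{C(\tau_i)}$ is zero.
\end{enumerate}
\end{dfn}

Elements of $F^\times$ prime to $\ell$ act on $\cK_\Sigma$, and there is a natural map $\cK_{S_\infty}\to\cK_\Sigma$.
Let $E\subset\cO^\times$ be a subgroup of finite index and $I_E$ the augmentation ideal of $\Z[E]$.
By Dirichlet's theorem, $E$ acts freely, properly and cocompactly on $F_\R^\times/\R_+$.

\begin{dfn}
The \emph{periodization} of $D=\sum_in_i[C_i]\in\cK_{S_\infty}$ is the locally finite sum $\sum_{\epsilon\in E}\sum_in_i\one_{\epsilon C_i}$ on $F_\R^\times$.
If it is the constant function $1$, we call $D$ a \emph{Shintani domain for $E$}.
\end{dfn}

Thus signs are allowed, and the generators are required to lie in $P$.
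A fundamental domain which is a finite disjoint union of rational simplicial cones, each generated inside a chamber, meets this requirement for all but finitely many $\fl$.
The next lemma is proved in \S\ref{cones}.

\begin{lmm} \label{domains}
\begin{enumerate}
\item Shintani domains for $E$ exist. One can choose a domain which serves for two given primes $\fl,\fl'$.
\item The difference of two Shintani domains for $E$ lies in $I_E\cK_{S_\infty}$.
\end{enumerate}
\end{lmm}

Put $\lambda(x):=1-\ell$ if $\mathrm{ord}_\fl\,x>0$, and $\lambda(x):=1$ otherwise.

\begin{dfn}
A function $f\colon F^\times\to\Z$ is a \emph{$\Sigma$-weight} if there are a fractional ideal $\fc$ and an integer $M\geq 1$, both prime to $\ell$, with the following properties.
\begin{enumerate}
\item $f(x)=0$ unless $x\in\fc$ and $x$ is prime to $\fm$.
\item For every $\Sigma$-chamber $O$ and every coset $A$ of $M\fc$ in $\fc$, we have $f=\lambda Q$ on $A\cap O$, where $Q$ is a polynomial on $F_\R$ of degree at most $n(k-1)$ with $Q(A)\subset\Z$.
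\end{enumerate}
\end{dfn}

The $\Sigma$-weights form a subgroup of the group of $S_\infty$-weights.
Let $C$ be a $\Sigma$-cone and $f$ a $\Sigma$-weight.
For $v\in\Sigma$ choose a continuous branch of $\log x_v$ on a chamber containing the generators of $C$, and put $\log\overline{x}_v:=\overline{\log x_v}$.
We consider the series
\begin{equation*}
\zeta(\mathbf s;C,f):=\sum_{x\in C\cap F}f(x)\prod_{v\in\Sigma}x_v^{-s_v}\,\overline{x}_v^{\,-s_v'}\qquad(\mathbf s=(s_v,s_v')_{v\in\Sigma}).
\end{equation*}
It converges absolutely when the sum $|\mathbf s|$ of all the variables has real part greater than $nk$.
The following lemma is proved by the method of \cite{CN} and \cite[\S 6.1]{Da}.

\begin{lmm} \label{entire}
The function $\zeta(\mathbf s;C,f)$ extends to an entire function of $\mathbf s$, and $\zeta(\mathbf 0;C,f)\in\Z$.
\end{lmm}

\begin{proof}
Multiplying by positive integers prime to $\ell$, we may assume that the generators $a_1,\dots,a_r$ of $C$ lie in $M\fc$.
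Then $C\cap\fc$ is a finite disjoint union of sets $x_0+\sum_i\Z_{\geq 0}a_i$, and it is enough to treat one of these.
On $\fc$ we have $\lambda=-\sum_\xi\xi$, where $\xi$ runs over the non-trivial characters of $\fc/\fl\fc\cong\Z/\ell\Z$.
Put $\eta_i:=\xi(a_i)$, which is not $1$. The series in question is
\begin{equation*}
-\sum_\xi\xi(x_0)\sum_{\mathbf m\in\Z_{\geq 0}^r}\eta_1^{m_1}\cdots\eta_r^{m_r}g(\mathbf m),
\end{equation*}
where $g(\mathbf m)$ is the value of $Q(x)\prod_vx_v^{-s_v}\overline{x}_v^{\,-s_v'}$ at $x=x_0+\sum_im_ia_i$.
Put $d:=n(k-1)$. For real $\mathbf m\geq 0$ and $v\in\Sigma$, the size $|x_v|$ is comparable to $1+\|\mathbf m\|$.
Hence the derivatives of $g$ of order $N$, and therefore its finite differences of order $N$, are $O((1+\|\mathbf m\|)^{d-\mathrm{Re}|\mathbf s|-N})$, locally uniformly in $\mathbf s$.

With $\delta h(m):=h(m+1)-h(m)$, summation by parts reads
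\begin{equation*}
\sum_{m\geq 0}\eta^mh(m)=\frac{h(0)}{1-\eta}+\frac{\eta}{1-\eta}\sum_{m\geq 0}\eta^m\delta h(m).
\end{equation*}
Apply this $N$ times in each variable. The inner sum becomes
\begin{equation} \label{parts}
\sum_{0\leq j_1,\dots,j_r<N}(\delta_1^{j_1}\cdots\delta_r^{j_r}g)(\mathbf 0)\prod_{i=1}^r\frac{\eta_i^{j_i}}{(1-\eta_i)^{j_i+1}}
\end{equation}
plus finitely many series in differences of order at least $N$.
These converge for $\mathrm{Re}|\mathbf s|>r+d-N$, which gives the continuation.

Take $N>r+d$ and $\mathbf s=\mathbf 0$. Now $g$ is an integer-valued polynomial of degree at most $d$.
So the remaining series vanish, and (\ref{parts}) lies in $(1-\eta_1)^{-r-d}\Z[\eta_1]$.
Since $r+d\leq nk\leq\ell-2$, it lies in the inverse different of $\Q(\eta_1)$.
The sum over $\xi$ is a trace to $\Q$, and is therefore an integer.
\end{proof}

\begin{dfn}
We put $Z(C,f):=\zeta(\mathbf 0;C,f)$ and
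\begin{align*}
\Gamma_v(C,f)&:=\exp\Bigl(\frac{\partial\zeta}{\partial s_v}(\mathbf 0;C,f)\Bigr)&&(v\in\Sigma),\\
\Gamma_\fp(C,f)&:=\lim_{N\to\infty}\prod_{y\in(\cO_\fp/\fp^N)^\times}y^{-Z(C,f\one_y)}\in\cO_\fp^\times&&(\fp\mid\fm).
\end{align*}
Here $\one_y$ is the characteristic function of the residue class $y$, and the limit is the projective limit.
\end{dfn}

Because $Z(C,f)$ is an integer, $\Gamma_v(C,f)$ is independent of the branch of $\log x_v$.
For real $v$ it is real, and its sign is $\sgn(x_v)^{Z(C,f)}$ for $x\in C$.

To see the gamma values, scale the generators $a_i$ into $\ell M\fc$.
On each of the resulting sets $x_0+\sum_i\Z_{\geq 0}a_i$ the function $f$ is an integer-valued polynomial in $\mathbf m$.
It can thus be written as $\sum_{\mathbf j}q(x_0,\mathbf j)\prod_i\binom{m_i+j_i}{j_i}$ with $q(x_0,\mathbf j)\in\Z$.
Let $\mathbf a^{(\mathbf j)}$ be the tuple in which each $a_i$ is repeated $j_i+1$ times. Then we have the finite product
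\begin{equation} \label{barnes}
\Gamma_v(C,f)=\prod_{x_0}\prod_{\mathbf j}\Gamma\bigl(x_{0,v},\mathbf a^{(\mathbf j)}_v\bigr)^{q(x_0,\mathbf j)}\qquad(v\in\Sigma).
\end{equation}

The following properties are read off from the defining series.
The maps $Z$ and $\Gamma_v$ are homomorphisms in $f$.
They extend to homomorphisms on $\cK_\Sigma$, since one branch of $\log x_v$ can be used on a whole chamber.
They are compatible with $\cK_{S_\infty}\to\cK_\Sigma$, as we see by setting the extra variables equal to $0$.
Finally, let $\alpha\in F^\times$ be prime to $\ell\fm$ and put $f^\alpha(x):=f(\alpha x)$. Then for $Y\in\cK_\Sigma$, and for $v\in\Sigma$ or $v\mid\fm$,
\begin{equation} \label{scale}
Z(\alpha Y,f)=Z(Y,f^\alpha),\qquad \Gamma_v(\alpha Y,f)=\alpha^{-Z(Y,f^\alpha)}\,\Gamma_v(Y,f^\alpha).
\end{equation}
In particular, if $f$ is $E$-invariant and $Y=\sum_t(\epsilon_tY_t-Y_t)$ with $\epsilon_t\in E$ and $Y_t\in\cK_\Sigma$, then
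\begin{equation} \label{unit}
Z(Y,f)=0,\qquad \Gamma_v(Y,f)=\prod_t\epsilon_t^{-Z(Y_t,f)}\qquad(v\in\Sigma\text{ or }v\mid\fm).
\end{equation}
The last product is an element of $E$ which does not depend on $v$.

Let $J_\fm$ be the group of fractional ideals prime to $\fm$. We use the quotient
\begin{equation*}
\cC_S:=\mathbb A_F^\times\Big/F^\times\prod_{v\notin S}\cO_v^\times=\Bigl(\prod_{v\in S}F_v^\times\times J_\fm\Bigr)\Big/F^\times
\end{equation*}
of the idele class group. Its norm is $|((y_v),\fa)|:=N\fa^{-1}\prod_v|y_v|_v$, with normalized absolute values. Note that
\begin{equation} \label{inj}
\prod_{v\in S'}F_v^\times\times J_\fm\longrightarrow\cC_S\quad\text{is injective for every }S'\subsetneq S.
\end{equation}
In this way we regard each $F_w^\times$, $w\in S$, as a subgroup of $\cC_S$.

For $\phi\colon C_\ff\to\Z$ and a fractional ideal $\fb$ prime to $\ell\fm$, put
\begin{equation*}
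f_{\phi,\fb}(x):=
\begin{cases}
\lambda(x)\phi(x\fb)N(x\fb)^{k-1}&\text{if $x\fb$ is integral and prime to $\fm$},\\
0&\text{otherwise}.
\end{cases}
\end{equation*}
The class of $x\fb$ depends only on $x\bmod\fm\fb^{-1}$ and on the signs of $x$ at the real places.
So $f_{\phi,\fb}$ is an $\cO^\times$-invariant $S_\infty$-weight, with $\fc=\fb^{-1}$ and $M=N\fm$.

\begin{dfn}
Let $D$ be a Shintani domain for $\cO^\times$, and let $\fb$ run over representatives, prime to $\ell\fm$, of the ideal class group in the wide sense. We define
\begin{equation} \label{defX}
\cX(\phi)=\cX_\fl(\phi):=\prod_\fb\Bigl(\bigl(\Gamma_v(D,f_{\phi,\fb})\bigr)_{v\in S},\ \fb^{Z(D,f_{\phi,\fb})}\Bigr)\in\cC_S.
\end{equation}
\end{dfn}

\begin{thm} \label{canon}
The class $\cX(\phi)$ is independent of $D$ and of the representatives $\fb$. Moreover
\begin{equation*}
\sum_\fb Z(D,f_{\phi,\fb})=\zeta_\fl(1-k,\phi),\qquad |\cX(\phi)|=\exp(\zeta_\fl'(1-k,\phi)).
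\end{equation*}
\end{thm}

\begin{proof}
By Lemma \ref{domains}-(ii) and (\ref{unit}), a change of $D$ multiplies each factor of (\ref{defX}) by a global unit, which is trivial in $\cC_S$.
Next let $\alpha$ be prime to $\ell\fm$. Then $f_{\phi,\alpha\fb}=f_{\phi,\fb}^\alpha$, and $\alpha D$ is again a Shintani domain.
By (\ref{scale}), the factor formed with $(D,\alpha\fb)$ is the factor formed with $(\alpha D,\fb)$ multiplied by a power of the principal idele $\alpha$.
This proves the independence.

Write $D=\sum_in_i[C_i]$. Then
\begin{equation*}
\zeta_\fl(s+1-k,\phi)=\sum_\fb N\fb^{-s}\sum_in_i\zeta(\mathbf s;C_i,f_{\phi,\fb}),\qquad s_v=s_v'=\tfrac12[F_v:\R]s.
\end{equation*}
At $\mathbf s=\mathbf 0$ the derivatives in $s_v$ and $s_v'$ are complex conjugates, and each $\Gamma_\fp$ has absolute value $1$.
The two formulas follow by taking the value and the derivative at $s=0$.
\end{proof}

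\section{Monomial relations between \mbox{\boldmath $\Gamma_v(D,f)$}'s.} \label{rel}

For a real place $w$, let $c_w\in C_\ff$ be the class of $(\nu)$, where $\nu\equiv 1\bmod\fm$ is negative at $w$ and positive at the other real places.

\begin{dfn}
A function $\phi$ on $C_\ff$ is \emph{split at $w\in S$} if one of the following holds.
\begin{itemize}
\item $w$ is complex.
\item $w$ is real, and $\phi(c_wc)=(-1)^{k-1}\phi(c)$ for all $c$.
\item $w=\fp$ is finite, $k=1$, and $\phi$ factors through $C_{\ff_0}/\langle\fp\rangle$, where $\ff_0$ is the prime-to-$\fp$ part of $\ff$.
\end{itemize}
\end{dfn}

When $k=1$, the function $\phi_\gamma$ is split at $w$ exactly when $w$ splits completely in $K$.
Here is our main theorem.

\begin{thm} \label{main}
Let $\phi\colon C_\ff\to\Z$ be split at $w\in S$. Then
\begin{equation*}
\cX(\phi)\in F_w^\times.
\end{equation*}
If $w$ is infinite, then for every Shintani domain $D$ for $\cO^\times$ and every $\fb$ prime to $\ell\fm$ there is a unit $\epsilon\in\cO^\times$ with
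\begin{equation*}
\Gamma_v(D,f_{\phi,\fb})=\epsilon\ \text{ in }F_v\qquad\text{for all }v\in S-\{w\}.
\end{equation*}
\end{thm}

The geometric input is the following lemma, whose proof is given in \S\ref{cones}.

\begin{lmm} \label{key}
Let $w\in S_\infty$ and $\Sigma:=S_\infty-\{w\}$.
The image in $\cK_\Sigma$ of any Shintani domain for $E$ lies in $I_E\cK_\Sigma$.
\end{lmm}

Combining it with (\ref{unit}), we obtain a relation for arbitrary weights. The unit is given by the finite product in (\ref{unit}).

\begin{prp} \label{core}
Let $w\in S_\infty$, let $D$ be a Shintani domain for $E$, and let $f$ be an $E$-invariant $(S_\infty-\{w\})$-weight.
Then $Z(D,f)=0$, and there is $\epsilon\in E$ such that $\Gamma_v(D,f)=\epsilon$ for all $v\in S-\{w\}$. \qed
\end{prp}

\begin{proof}[Proof of Theorem \ref{main}]
First let $w$ be infinite and $\Sigma:=S_\infty-\{w\}$. We check that $f_{\phi,\fb}$ is a $\Sigma$-weight.
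On a $\Sigma$-chamber the signs at the real places other than $w$ are fixed, and this settles the case of complex $w$.
Let $w$ be real, and let $x$ vary in a coset of $\fm\fb^{-1}$.
A change of the sign of $x_w$ multiplies the class of $x\fb$ by $c_w$, and it multiplies $N(x\fb)^{k-1}/N_{F/\Q}(x)^{k-1}$ by $(-1)^{k-1}$.
These two effects cancel because $\phi$ is split at $w$.
Proposition \ref{core} now gives the second assertion, together with $Z(D,f_{\phi,\fb})=0$.
Hence the factor of (\ref{defX}) belonging to $\fb$ is the class of $\epsilon^{-1}\Gamma_w(D,f_{\phi,\fb})\in F_w^\times$.

Now let $w=\fp$ be finite, and let $\phi_0$ be the function on $C_{\ff_0}$ which induces $\phi$.
It is invariant under translation by $\fp$, and $k=1$. Thus
\begin{equation*}
f_{\phi,\fb}=f_{\phi_0,\fb}-f_{\phi_0,\fp^{-1}\fb},
\end{equation*}
where the right-hand side is formed with the modulus $\ff_0$.
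The ideals $\fp^{-1}\fb$ also represent the ideal classes.
By Theorem \ref{canon} for $\ff_0$, the image of $\cX(\phi)$ in $\cC_S/F_w^\times=\cC_{S-\{w\}}/\langle\fp\rangle$ is therefore $\cX(\phi_0)\cX(\phi_0)^{-1}=1$.
\end{proof}

\begin{exm} \label{five}
Take $F=\Q(\sqrt5)\subset\R$, $\theta=\frac{1+\sqrt5}{2}$, $\fm=\fb=\cO$, $k=1$, $\phi=1$ and $\fl=(11,\theta-4)$. Put $f:=f_{\phi,\fb}$.
Let $v$ be the given real place and $w$ the other one.
Then $D=[C(1)]+[C(1,\theta^2)]$ is a Shintani domain for $\cO^\times$.
Since $\theta^2=1+\theta$, we have $D=Y-\theta Y$ in $\cK_{\{v\}}$ with $Y=[C(1)]+[C(1,\theta)]+[C(\theta)]$. Here
\begin{equation*}
Z(Y,f)=10-\sum_{\eta^{11}=1,\ \eta\neq1}\frac{1}{(1-\eta)(1-\eta^4)}=9.
\end{equation*}
So $\Gamma_v(D,f)=\theta^9$, that is,
\begin{equation*}
\Gamma(1,(1,\theta^2))\prod_{\substack{1\leq a\leq 11,\ 0\leq b\leq 10\\ 11\mid a+5b}}\Gamma(a+b\theta^2,(11,11\theta^2))^{-11}=\theta^9.
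\end{equation*}
In $\cK_{\{w\}}$ we have $D=[C(-\theta,\theta^2)]-[C(1,-\theta)]$ and $Z(C(1,-\theta),f)=-4$, so $\Gamma_w(D,f)$ is the real number $\theta^{-4}$.
The product $\theta^5$ agrees with Theorem \ref{canon} and the class number formula $\zeta_F'(0)=-\frac12\log\theta$.
\end{exm}

\begin{crl} \label{complex}
\begin{enumerate}
\item If $F$ has a complex place different from $v\in S$, then $\Gamma_v(D,f_{\phi,\fb})$ is a unit of $F$ for every $\phi\colon C_\ff\to\Z$.
If $F$ has at least two complex places, this applies to all $v\in S$.
\item If $|S|\geq 3$ and $\phi$ is split at two places of $S$, then $\cX(\phi)=1$.
\end{enumerate}
\end{crl}

\begin{proof}
Every $\phi$ is split at a complex place, which gives (i).
By (\ref{inj}), the subgroups $F_w^\times$ and $F_{w'}^\times$ of $\cC_S$ meet trivially if $w\neq w'$ and $|S|\geq 3$. This gives (ii).
\end{proof}

We next write down the exact form of (\ref{kashio}). Let $F$ be totally real, and let $\cO_+^\times$ be the group of totally positive units.
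Let $D_+$ be a Shintani domain in the classical sense, that is, a fundamental domain for $\cO_+^\times$ on $\R_+^n$ which is a finite disjoint union of cones generated by totally positive integers.
Assume that no generator lies in $\fl$.
Choose $\nu_j\in\cO$ with $\nu_j\equiv 1\bmod\ell\fm$, negative at $\iota_j$ only.
For $\fb$ prime to $\ell\fm$ in the narrow ideal class of $c$, put $\Gamma_v(c,\fb):=\Gamma_v(D_+,f_{\one_c,\fb})$.
Note that $Z(D_+,f_{\one_c,\fb})=\zeta_\fl(1-k,c)$.

\begin{crl} \label{real}
We have $\zeta_\fl(1-k,c)=(-1)^k\zeta_\fl(1-k,c_jc)$, and there is $\epsilon\in\cO_+^\times$ such that
\begin{equation*}
\Gamma_v(c,\fb)\,\Gamma_v(c_jc,\nu_j\fb)^{(-1)^{k-1}}\,\nu_j^{\,\zeta_\fl(1-k,c)}=\epsilon\qquad\text{for all }v\in S-\{\iota_j\}.
\end{equation*}
\end{crl}

\begin{proof}
Let $f$ be equal to $f_{\one_c,\fb}$ on totally positive elements, to $(-1)^{k-1}f_{\one_{c_jc},\fb}$ on elements negative at $\iota_j$ only, and to $0$ elsewhere.
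As in the proof of Theorem \ref{main}, it is an $(S_\infty-\{\iota_j\})$-weight, and it is invariant under $E:=\cO_+^\times$.
The sum of the translates $\nu_1^{e_1}\cdots\nu_n^{e_n}D_+$ with $e_i\in\{0,1\}$ is a Shintani domain for $E$.
Only $D_+$ and $\nu_jD_+$ meet the support of $f$.
Apply Proposition \ref{core}, and rewrite the contribution of $\nu_jD_+$ by (\ref{scale}).
\end{proof}

We end this section with the converse. A \emph{translate} of $\phi$ is a function $c\mapsto\phi(c'c)$ with $c'\in C_\ff$.

\begin{thm} \label{converse}
Assume that $|S|\geq 3$. For $w\in S$ and $\phi\colon C_\ff\to\Z$, the following are equivalent.
\begin{enumerate}
\item For every $\fl$ satisfying {\rm(\ref{standing})} and every translate $\phi'$ of $\phi$, some positive power of $\cX_\fl(\phi')$ lies in $F_w^\times$.
\item Some positive multiple of $\phi$ is a sum of integer-valued functions, each of which is split at $w$ or split at two places of $S$.
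\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} and Corollary \ref{complex}-(ii) show that (ii) implies (i). Assume (i).
We write $\cC_S\otimes_\Z\CC$ additively and extend $\cX_\fl$ linearly to complex-valued functions.
Being split at a place is a linear condition defined over $\Q$.
So Theorem \ref{main} extends by linearity, and it suffices to show that each character $\chi$ occurring in $\phi$ is split at $w$ or at two places.
Such a $\chi$ is a linear combination of translates of $\phi$. Hence $\cX_\fl(\chi)\in F_w^\times\otimes\CC$ for all $\fl$.

Suppose that $\chi$ is not split at $w$, and is split at exactly $r\leq 1$ places. Then $(k,\chi)\neq(1,1)$.
The functional equation shows that $L(s,\chi):=\sum_c\chi(c)\zeta(s,c)$ has order exactly $r$ at $s=1-k$.
The same is true of $\zeta_\fl(s,\chi)=(1-\chi(\fl)\ell^{1-s})L(s,\chi)$.

If $r=1$, then Theorem \ref{main} and (\ref{inj}) give $\cX_\fl(\chi)=0$.
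By Theorem \ref{canon} we get $\zeta_\fl'(1-k,\chi)=0$, a contradiction.

Let $r=0$. Take a second prime $\fl'$ satisfying (\ref{standing}) with $\ell'\neq\ell$, and mark the objects attached to it by a dash.
Put $t:=\chi(\fl)\ell^k$, $t':=\chi(\fl')\ell'^k$ and $L:=L(1-k,\chi)\neq 0$.
Choose $D$ and the ideals $\fb$ so that they serve for both primes. We have
\begin{equation*}
f_{\chi,\fb}-t'f_{\chi,\fl'^{-1}\fb}=\lambda'f_{\chi,\fb}=\lambda f'_{\chi,\fb}=f'_{\chi,\fb}-tf'_{\chi,\fl^{-1}\fb}.
\end{equation*}
The series which define $Z$ and $\Gamma_v$ involve only the cone and the function, not the auxiliary prime.
So we may insert both sides in place of $f_{\phi,\fb}$ in (\ref{defX}). By Theorem \ref{canon} this gives
\begin{equation*}
(1-t')\cX_\fl(\chi)-t'(1-t)L\cdot[\fl']=(1-t)\cX_{\fl'}(\chi)-t(1-t')L\cdot[\fl],
\end{equation*}
where $[\fl],[\fl']$ are the images of $\fl,\fl'\in J_\fm$.
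Thus a non-trivial linear combination of $[\fl]$ and $[\fl']$ lies in $F_w^\times\otimes\CC$. This contradicts (\ref{inj}).
\end{proof}

\section{Proofs of Lemmas \ref{domains} and \ref{key}.} \label{cones}

We shall obtain a Shintani domain from the fundamental class of $F_\R^\times/\R_+E$, and then show that this class bounds once $x_w$ is allowed to vanish.

Let $U\subset F_\R$ be a subspace of dimension $d\geq1$ spanned by elements of $P$.
Let $\Delta_\Sigma(U)$ be the abstract simplicial complex whose simplices are the non-empty finite subsets of $P\cap U$ contained in a $\Sigma$-chamber.
Let $\Delta_\Sigma^{\mathrm{gen}}\subset\Delta_\Sigma(F_\R)$ consist of the simplices in which any $n$ or fewer vertices are linearly independent.
Let $E'\subset\cO^\times$ be any subgroup stabilizing $U$. It acts freely on $U\cap\Omega_\Sigma$.
It also permutes the simplices freely, because the sum of the vertices of a simplex is a non-zero element of $F$.
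For a character $\omega\colon E'\to\{\pm1\}$ and a complex $A$ of $E'$-modules, we put
\begin{equation*}
H_q(A;E',\omega):=H_q\bigl((A\otimes\omega)_{E'}\bigr).
\end{equation*}
We apply this to simplicial and to singular chains.
The class of a simplicial chain $y$ in $(A\otimes\omega)_{E'}$ will be identified with the possibly infinite chain $\sum_{\epsilon\in E'}\omega(\epsilon)\epsilon y$.
In such a chain each vertex belongs to only finitely many simplices.

\begin{prp} \label{compare}
The maps $|\Delta_\Sigma(U)|\to U\cap\Omega_\Sigma$ and $|\Delta_\Sigma^{\mathrm{gen}}|\to\Omega_\Sigma$ which are affine on simplices induce isomorphisms on $H_*(\,\cdot\,;E',\omega)$.
\end{prp}

\begin{proof}
Let $\Delta$ be either complex, with $U=F_\R$ in the second case.
For a finite intersection $O$ of chambers, let $\Delta_O$ be the subcomplex of simplices contained in $O$.
If $O\cap U$ is empty, so is $\Delta_O$.
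Otherwise any finite subcomplex of $\Delta_O$ can be joined in $\Delta_O$ to a new vertex, since $P\cap U$ is dense in $U$; in the second case we choose this vertex off finitely many hyperplanes.
So $\Delta_O$ has the homology of a point, as does the convex set $O\cap U$.

We have $\Delta_O\cap\Delta_{O'}=\Delta_{O\cap O'}$.
By the Mayer--Vietoris sequence and induction, $|\bigcup_i\Delta_{O_i}|\to U\cap\bigcup_iO_i$ is an isomorphism on homology for every finite family $(O_i)$.
Passing to the limit, the same holds for $|\Delta|\to U\cap\Omega_\Sigma$.
The chain complexes consist of free $\Z[E']$-modules, so this map is an equivariant chain homotopy equivalence.
\end{proof}

Suppose that $\Sigma=S_\infty$. Fix an orientation of $U$, and use it to orient every simplex which is a basis of $U$.
The \emph{multiplicity} of an equivariant $(d-1)$-chain $y=\sum_\sigma y(\sigma)\sigma$ is the locally finite sum
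\begin{equation*}
\mu(y):=\sum_{\sigma\text{ a basis of }U}y(\sigma)\one_{C(\sigma)},
\end{equation*}
regarded as a function defined almost everywhere on $U\cap F_\R^\times$.
The groups in Proposition \ref{compare} are now the homology groups of the $(d-1)$-manifold $(U\cap F_\R^\times)/\R_+E'$, with coefficients twisted by $\omega$.
The multiplicity of a cycle is its local degree.
The homology of a manifold vanishes above its dimension, and a class of top degree is determined by its local degrees. Hence:
\begin{itemize}
\item[($\ast$)] $H_q(\Delta_{S_\infty}(U);E',\omega)=0$ for $q\geq d$, and a $(d-1)$-cycle of multiplicity $0$ is a boundary.
\end{itemize}

Next we pass from cycles to cones, keeping track of the faces.
Fix an orientation of $F_\R$, and put $C(\emptyset):=\{0\}$.
Let $z$ be an $(n-1)$-cycle of $\Delta_\Sigma^{\mathrm{gen}}$, possibly infinite, in which each vertex belongs to finitely many simplices.
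For a linearly independent simplex $\tau$ with span $\R\tau$, put
\begin{equation*}
\deg(z,\tau):=\sum_{\sigma\supset\tau}z(\sigma)\one_{\R\tau+C(\sigma-\tau)}(e).
\end{equation*}
Here $e\in F_\R$ is taken outside the finitely many hyperplanes spanned by facets $\rho\supset\tau$ of the simplices $\sigma$ which occur.
If $z$ is finite, we allow $\tau=\emptyset$ too.

The integer $\deg(z,\tau)$ does not depend on $e$.
Indeed, let $e$ cross one of these hyperplanes $H$ at a point $e_0$ which lies on no other.
The term of $\sigma$ changes only if $\sigma$ has a facet $\rho$ with $\tau\subset\rho\subset H$ and $e_0\in\R\tau+C(\rho-\tau)$.
It then changes by $\pm z(\sigma)$, according to the side of $H$ on which the remaining vertex lies.
If all such $\rho$ are oriented by a suitable orientation of $H$, this sign is the coefficient of $\rho$ in $\partial\sigma$.
So the total change is $\sum_\rho(\partial z)(\rho)=0$.

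Let $e$ lie in no rational hyperplane. Writing $x$ and $e$ in the basis $\sigma$, we find for $x\neq0$ that
\begin{equation} \label{faces}
\lim_{t\to+0}\one_{C(\sigma)}(x+te)=\sum_{\emptyset\neq\tau\subset\sigma}\one_{\R\tau+C(\sigma-\tau)}(e)\,\one_{C(\tau)}(x).
\end{equation}

Let $\omega_0:=\sgn N_{F/\Q}$, which is the orientation character of $E$ on $F_\R$.
If $z$ is a cycle for $(E,\omega_0)$, then $z(\sigma)$ is $E$-invariant.
So is $\deg(z,\tau)$, because it is independent of $e$. We can therefore define
\begin{equation*}
D(z):=\sum_{\tau\bmod E}\deg(z,\tau)[C(\tau)]\in\cK_\Sigma/I_E\cK_\Sigma.
\end{equation*}
This is compatible with $\cK_{S_\infty}\to\cK_\Sigma$.

\begin{prp} \label{boundary}
$D(z)$ depends only on the class of $z$ in $H_{n-1}(\Delta_\Sigma^{\mathrm{gen}};E,\omega_0)$.
\end{prp}

\begin{proof}
It suffices to treat $z=\sum_\epsilon\omega_0(\epsilon)\epsilon\,\partial\pi$ for an $n$-simplex $\pi$. In this case
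\begin{equation*}
D(z)=\sum_{\emptyset\neq\tau\subsetneq\pi}\deg(\partial\pi,\tau)[C(\tau)].
\end{equation*}
All these $\tau$ lie in one chamber.
By (\ref{faces}), the corresponding sum of characteristic functions has the value $\deg(\partial\pi,\emptyset)$ at every $x\neq0$.
This value is $0$, as we see by computing it with $e$ outside the chamber.
Hence the sum is one of the defining relations of $\cK_\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{domains}-{\rm(i)}]
The space $T:=F_\R^\times/\R_+E$ is a closed $(n-1)$-manifold whose orientation system is given by $\omega_0$.
By Proposition \ref{compare}, its fundamental class is represented by a cycle $z_0$ of $\Delta_{S_\infty}^{\mathrm{gen}}$, and $\mu(z_0)=1$.
By (\ref{faces}), the periodization of $D(z_0)$ at $x\in F_\R^\times$ is $\lim_{t\to+0}\mu(z_0)(x+te)=1$.
So any representative of $D(z_0)$ is a Shintani domain.
We have used only that $P$ is dense and $E$-stable. For two primes we may therefore replace $P$ by $P\cap P'$.
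\end{proof}

For the uniqueness we filter chains by the dimension of their span, as in the theory of scissors congruences \cite{Du}.
Let $A(U)$ be the simplicial chain complex of $\Delta_{S_\infty}(U)$.
Let $A^j(U)$ be the subcomplex generated by the simplices whose span has dimension at most $j$, and put $\overline A(U):=A(U)/A^{d-1}(U)$.

\begin{prp} \label{span}
For all $U,E',\omega$ as above, $H_q(\overline A(U);E',\omega)=0$ for $q\geq d$, and every equivariant $(d-1)$-chain of $\overline A(U)$ of multiplicity $0$ is a boundary.
\end{prp}

\begin{proof}
We argue by induction on $d$. For $d=1$ this is ($\ast$).
In general $A^j(U)/A^{j-1}(U)$ is the direct sum of the $\overline A(U')$, over the $j$-dimensional subspaces $U'\subset U$ spanned by elements of $P$.
Its twisted coinvariants are the direct sum, over the $E'$-orbits of such $U'$, of the twisted coinvariants under the stabilizers.
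The filtration splits equivariantly in each degree. So the induction hypothesis gives
\begin{equation} \label{filt}
H_q(A^j(U);E',\omega)=0\qquad(j<d,\ q\geq j).
\end{equation}
The first assertion follows from this and ($\ast$) by the long exact sequence.

Let $y$ be an equivariant chain, supported on bases of $U$, with $\mu(y)=0$.
For a hyperplane $U'\subset U$, the component of $\partial y$ in $\overline A(U')$ has multiplicity $0$, since this multiplicity is the jump of $\mu(y)$ across $U'$.
By induction, each such component is a boundary.
Hence $\partial y$ is homologous in $A^{d-1}(U)$ to a $(d-2)$-cycle of $A^{d-2}(U)$.
By (\ref{filt}) we get $\partial y=\partial y'$ for an equivariant chain $y'$ of $A^{d-1}(U)$.
Now $y-y'$ is a cycle of multiplicity $0$, so it is a boundary by ($\ast$).
Its image in $\overline A(U)$ is $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{domains}-{\rm(ii)}]
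Let $Y\in\cK_{S_\infty}$ be a combination of cones of dimension at most $d$, with periodization $0$.
We show that $Y$ is congruent modulo $I_E\cK_{S_\infty}$ to a combination of cones of dimension less than $d$.
This does not change the periodization, so repeating the step gives $Y\in I_E\cK_{S_\infty}$.

After translating cones by units, we may assume that the distinct spans of the $d$-dimensional cones in $Y$ lie in distinct $E$-orbits.
Let $U$ be one of these spans, $E'$ its stabilizer in $E$, and $\omega$ the orientation character of $E'$ on $U$.
The $d$-dimensional cones of $Y$ in $U$ define a finite chain $y$ of positively oriented bases.
The multiplicity of $\sum_{\epsilon\in E'}\omega(\epsilon)\epsilon y$ equals the periodization of $Y$ almost everywhere on $U$, so it is $0$.
By Proposition \ref{span}, $y$ is an integral combination in $\overline A(U)$ of chains of two kinds: $\omega(\epsilon)\epsilon\sigma-\sigma$, and $\partial\pi$ with $\pi=\{a_0,\dots,a_d\}$ spanning $U$.

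Send each positively oriented basis $\sigma$ to $[C(\sigma)]$. Chains of the first kind go into $I_E\cK_{S_\infty}$.
For the second kind, let $\sum_it_ia_i=0$ be the linear relation among the $a_i$, which is unique up to a factor.
By Cramer's rule, $\partial\pi$ goes to
\begin{equation} \label{circuit}
\pm\sum_{t_i\neq0}\sgn(t_i)[C(\pi-\{a_i\})].
\end{equation}
Both signs occur among the $t_i$, since $\pi$ lies in a chamber.
So each non-zero $x\in\sum_i\R_{\geq0}a_i$ has exactly one expression $\sum_ix_ia_i$ with all $x_i\geq0$ and with $x_i=0$ for some $i$ such that $t_i>0$.
In other words, the set of these $x$ is the disjoint union of the $C(\tau)$, over the non-empty $\tau\subset\pi$ which omit some $a_i$ with $t_i>0$.
The same holds with $t_i<0$.
Comparing the two decompositions, we see that (\ref{circuit}) is equal in $\cK_{S_\infty}$ to a combination of cones of dimension less than $d$.
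\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By Lemma \ref{domains}-(ii), it is enough to show that $D(z_0)$ vanishes in $\cK_\Sigma/I_E\cK_\Sigma$.
By Propositions \ref{compare} and \ref{boundary}, this holds if the fundamental class of $T$ maps to $0$ in $H_{n-1}(\Omega_\Sigma;E,\omega_0)$.
With $|\cdot|$ the usual absolute value, consider
\begin{equation*}
B:=\{(x,t)\in\Omega_\Sigma\times\R_+\mid |x_w|\leq t\},
\end{equation*}
on which $\alpha\in\R_+E$ acts by $(x,t)\mapsto(\alpha x,|\alpha_w|t)$.
The map $B\to\R_+^{S_\infty}$, $(x,t)\mapsto((|x_v|)_{v\in\Sigma},t)$, is proper.
So the action is proper and cocompact by Dirichlet's theorem.
It is also free: if $\alpha$ has a fixed point, then all $|\alpha_v|$ are $1$, so $\alpha\in E$; and $\alpha_v=1$ for $v\in\Sigma\neq\emptyset$, so $\alpha=1$.

Thus $B/\R_+E$ is a compact $n$-manifold with boundary, and its orientation system is given by $\omega_0$.
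The boundary of $B$ is the graph $t=|x_w|$ over $F_\R^\times$, and $B$ lies above this graph.
Hence the boundary of $B/\R_+E$ is $T$, with the orientation coming from $F_\R$ up to one overall sign.
It follows that the fundamental class of $T$ vanishes in $H_{n-1}(B;E,\omega_0)$.
Finally, the equivariant map $B\to\Omega_\Sigma$, $(x,t)\mapsto x$, extends the inclusion of $F_\R^\times$.
So the class vanishes in $H_{n-1}(\Omega_\Sigma;E,\omega_0)$ as well.
\end{proof}

\section{A relation to Yoshida's invariants and Stark units.} \label{yoshida}

We first explain how (\ref{kashio}) follows from our results.
Let $F$ be totally real, let $k=1$, and let $D_+$ be any Shintani domain in the classical sense.
We write $a(\iota)\sim b(\iota)$ if $a(\iota)-b(\iota)=\frac1m\log\iota(\epsilon)$ for the embeddings $\iota$ under consideration, with $m\geq1$ and $\epsilon\in\cO_+^\times$ independent of $\iota$.

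For $\fb$ in the narrow ideal class of $c$, let $\Lambda:=\{x\in D_+\cap\fb^{-1}\mid x\fb\in c\}$.
In the notation of \cite[\S 2]{Ka1}, Yoshida's invariant is $X(c,\iota;\fb)=G+W+V$, where:
\begin{itemize}
\item $G$ is the derivative of $\sum_{x\in\Lambda}\iota(x)^{-s}$ at $s=0$.
\item $W=-\zeta(0,c)\log_\iota\fb$, for a homomorphism $\log_\iota$ on fractional ideals which satisfies $\log_\iota(\alpha)\sim\log|\iota(\alpha)|$.
\item $V$ is a linear combination, with coefficients depending only on the embeddings, of the derivatives at $s=0$ of
$\sum_{x\in\Lambda}\bigl((\iota'(x)\iota''(x))^{-s}-\iota'(x)^{-s}-\iota''(x)^{-s}\bigr)$ for $\iota'\neq\iota''$.
\end{itemize}
Up to $\sim$, this invariant is independent of $D_+$ and $\fb$ \cite[Lemma 7]{Ka1}.
There $\fb$ is taken to be an integral multiple of $\fm$.
This is no restriction: by the formula in the proof of that lemma, multiplying $\fb$ by a positive integer $N$ changes $X$ by $\zeta(0,c)(\log N-\log_\iota(N))\sim0$.

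\begin{prp}
Corollary \ref{real} implies {\rm(\ref{kashio})}.
\end{prp}

\begin{proof}
By Chebotarev's theorem we can take $\fl$ in the trivial class of $C_\ff$, satisfying (\ref{standing}) and containing no generator of $D_+$.
Then $\zeta_\fl(0,c)=(1-\ell)\zeta(0,c)$. Take $\fb$ prime to $\ell\fm$, and form $X(c,\iota;\fb)-\ell X(c,\iota;\fl^{-1}\fb)$.
This inserts the factor $\lambda(x)$ into the sums over $\Lambda$.
The $V$-terms then cancel, by Lemma \ref{entire} and the chain rule. We obtain
\begin{equation*}
X(c,\iota;\fb)-\ell X(c,\iota;\fl^{-1}\fb)=\log\Gamma_\iota(c,\fb)-\zeta_\fl(0,c)\log_\iota\fb-\ell\zeta(0,c)\log_\iota\fl.
\end{equation*}
Add the same identity for $(c_jc,\nu_j\fb)$. By Corollary \ref{real} the terms in $\log_\iota\fb$ and $\log_\iota\fl$ cancel, and for $\iota\neq\iota_j$ we get
\begin{align*}
(1-\ell)\bigl(X(c,\iota)+X(c_jc,\iota)\bigr)
&\sim\log\bigl(\Gamma_\iota(c,\fb)\Gamma_\iota(c_jc,\nu_j\fb)\bigr)+\zeta_\fl(0,c)\log\iota(\nu_j)\\
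&=\log\iota(\epsilon).\qedhere
\end{align*}
\end{proof}

\begin{rmk} \label{unbounded}
Without smoothing, no bound for $m$ in (\ref{kashio}) is valid for all Shintani domains.
In the setting of Example \ref{five} we have $c_jc=c$.
For an integer $a\geq1$ put $b:=a+\theta^2$, and replace the subcone $C(1,b)$ of $C(1,\theta^2)$ by $\theta^2C(1,b)$.
By \cite[Lemma 1]{Ka2}, this changes $2X(c,\iota)$ by $-q_a\log\iota(\theta^2)$, where
\begin{equation*}
q_a=\mathrm{Tr}_{F/\Q}\Bigl(\frac14+\frac{b+b^{-1}}{12}\Bigr)=\frac12+\frac{2a+3}{12}+\frac{2a+3}{12(a^2+3a+1)}.
\end{equation*}
The last term is non-zero and tends to $0$. So the denominators of the $q_a$ are unbounded.
\end{rmk}

Finally, let $F$ be arbitrary again, let $k=1$, and let $K$ and $w$ be as in Conjecture \ref{stark}.
Theorems \ref{canon} and \ref{main} and Corollary \ref{complex} give the following.

\begin{prp}
For each $\gamma\in\mathrm{Gal}(K/F)$ there is a unique $u_w(\gamma)\in F_w^\times$ with $\cX(\phi_\gamma)=u_w(\gamma)^{-1}$.
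It is independent of the Shintani domain and of the ideals $\fb$, and
\begin{equation*}
\log|u_w(\gamma)|_w=-\zeta_\fl'(0,\phi_\gamma).
\end{equation*}
It equals $1$ if a second place of $S$ splits completely in $K$.
If $w$ is infinite, it is the product of $\prod_\fb\Gamma_w(D,f_{\phi_\gamma,\fb})^{-1}$ and a unit of $F$. \qed
\end{prp}

Thus $u_w(\gamma)$ is a candidate for the element $\gamma(u)$ of Conjecture \ref{stark} itself, including its sign or argument.
A formula of this kind for finite $w$ and totally real $F$ was given in \cite{Da}.
For complex $w$, formulas in terms of multiple gamma values were proposed by Ren and Sczech \cite{RS} for complex cubic fields, up to a root of unity, and by Black for fields with one complex place (see \cite[\S 3.4.3]{Mo}).
For real $w$ we have $u_w(\gamma)=\pm\exp(-\zeta_\fl'(0,\phi_\gamma))$.
So the product $\prod_\fb\Gamma_w(D,f_{\phi_\gamma,\fb})$ at the place excluded from (\ref{intro}) is algebraic if and only if this Stark number is.
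Our method does not decide that question.

\begin{thebibliography}{CDG}

\bibitem[CN]{CN} Cassou-Nogu\`es, P., Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques,
\textit{Invent.\ Math.} \textbf{51} (1979), 29--59.

\bibitem[CDG]{CDG} Charollois, P., Dasgupta, S.\ and Greenberg, M., Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method,
\textit{Comment.\ Math.\ Helv.} \textbf{90} (2015), 435--477.

\bibitem[Da]{Da} Dasgupta, S., Shintani zeta functions and Gross--Stark units for totally real fields,
\textit{Duke Math.\ J.} \textbf{143} (2008), 225--279.

\bibitem[DS]{DS} Dasgupta, S.\ and Spie{\ss}, M., Partial zeta values, Gross's tower of fields conjecture, and Gross--Stark units,
\textit{J.\ Eur.\ Math.\ Soc.} \textbf{20} (2018), 2643--2683 (arXiv:1411.4025).

\bibitem[DF]{DF} Diaz y Diaz, F.\ and Friedman, E., Signed fundamental domains for totally real number fields,
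\textit{Proc.\ London Math.\ Soc.} \textbf{108} (2014), 965--988.

\bibitem[Du]{Du} Dupont, J.\ L., \textit{Scissors Congruences, Group Homology and Characteristic Classes},
World Scientific, 2001.

\bibitem[EF]{EF} Espinoza, M.\ and Friedman, E., Twisters and signed fundamental domains for number fields,
\textit{Ann.\ Inst.\ Fourier} \textbf{70} (2020), 479--521.

\bibitem[Hi]{Hi} Hirose, M., Shintani zeta functions and a refinement of Gross's leading term conjecture (arXiv:1602.00666).

\bibitem[Ka1]{Ka1} Kashio, T., On the algebraicity of some products of special values of Barnes' multiple gamma function,
\textit{Amer.\ J.\ Math.} \textbf{140} (2018), 617--651 (numbering as in arXiv:1510.01141).

\bibitem[Ka2]{Ka2} Kashio, T., On the ratios of Barnes' multiple gamma functions to the $p$-adic analogues,
\textit{J.\ Number Theory} \textbf{199} (2019), 403--435 (numbering as in arXiv:1703.10411).

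\bibitem[Mo]{Mo} Morain, P.\ L.\ L., Geometric families of multiple elliptic Gamma functions and arithmetic applications, III (arXiv:2610.12169).

\bibitem[RW]{RW} Radchenko, D.\ and Wheeler, C., Real quadratic fields and finite quantum dilogarithms I (arXiv:2609.21892).

\bibitem[RS]{RS} Ren, T.\ and Sczech, R., A refinement of Stark's conjecture over complex cubic number fields,
\textit{J.\ Number Theory} \textbf{129} (2009), 831--857.

\bibitem[Ta]{Ta} Tate, J., \textit{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$},
Progress in Mathematics \textbf{47}, Birkh\"auser, 1984.

\bibitem[Ya]{Ya} Yamamoto, S., On Shintani's ray class invariant for totally real number fields,
\textit{Math.\ Ann.} \textbf{346} (2010), 449--476 (arXiv:0805.4282).

\bibitem[Yo]{Yo} Yoshida, H., \textit{Absolute CM-Periods},
Mathematical Surveys and Monographs \textbf{106}, Amer.\ Math.\ Soc., 2003.

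\end{thebibliography}
\end{document}
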